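\documentclass[12pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\subhead}[1]{\section*{\hspace*{\fill}\normalsize #1\hspace*{\fill}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
\begin{document}

\begin{center}
{\large\bf TRACES OF TENSOR REPRESENTATIONS OF DIAGRAMS\\ OVER ARBITRARY FIELDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
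\end{center}

\noindent
{\small
{\bf Abstract.}
Schrijver proved that, over an algebraically closed field of characteristic 0, a function on
diagrams is the trace of a tensor representation of dimension at most $n$ if and only if it is
multiplicative and annihilates the antisymmetrizer on $n+1$ strands.
We show that this characterization holds over a field $\F$ if and only if all finite separable
extensions of $\F$ have trivial Brauer group.
So it holds over all algebraically closed fields and all finite fields, with no condition relating
$n$ to the characteristic.

Over a perfect field of positive characteristic, we show that a multiplicative function is a trace
if and only if the ranks of its connection matrices grow at most exponentially.
The same holds for graph parameters and vertex models, in contrast with characteristic 0, where
super vector spaces are needed.
}

\section{Introduction}

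We determine the fields over which the traces of tensor networks are characterized by the
vanishing of one antisymmetrizer.
Schrijver \cite{Sch} proved this characterization for algebraically closed fields of
characteristic 0, extending work of Draisma, Gijswijt, Lov\'asz, Regts, and Schrijver \cite{DGLRS}.
Derksen and Makam \cite{DM} reproved it in the setting of wheeled PROPs.
Recently Whistler \cite{Wh} characterized the complex graph parameters of exponentially bounded
connection rank, settling a conjecture of Regts and Sevenster \cite{RS}.
These results all assume characteristic 0.
(For representations of groups and algebras the question belongs to the theory of pseudocharacters,
where positive characteristic has long been studied; cf.\ \cite{Rou}.)

\subhead{Diagrams and traces}

We use the terminology of \cite{Sch}.
Let $T$ be a set of {\em types}, possibly infinite, with functions $\iota,o:T\to\Z_+$.
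A {\em $T$-diagram} is a finite directed graph in which every vertex $v$ has a type $\tau(v)$,
an ordered list $\delta^{\rm in}(v)$ of its $\iota(\tau(v))$ entering edges, and
an ordered list $\delta^{\rm out}(v)$ of its $o(\tau(v))$ leaving edges.
Loops and parallel edges may occur, and so may components equal to the vertexless loop $\bigcirc$.
We write $\GG_T$ for the set of $T$-diagrams.

Throughout, $\F$ is a field, $K$ is an algebraic closure of $\F$, and $p\geq0$ is their
characteristic.
A {\em tensor representation} $R$ of $T$ over $\F$, of {\em dimension} $n$, consists of an
$n$-dimensional $\F$-linear space $V$ and tensors
$R(t)\in V^{*\otimes\iota(t)}\otimes V^{\otimes o(t)}$ for $t\in T$.
Its {\em trace} $p_R:\GG_T\to\F$ is given in coordinates, with $[n]:=\{1,\ldots,n\}$, by
\[
p_R(G):=\sum_{\varphi:E(G)\to[n]}\ \prod_{v\in V(G)}
R(\tau(v))_{\varphi(\delta^{\rm in}(v))}^{\varphi(\delta^{\rm out}(v))}.
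\]

\subhead{Webs and antisymmetrizers}

A {\em $k,l$-web} is defined like a diagram, but has $k$ numbered incoming and $l$ numbered outgoing
open ends.
A formal linear combination of $k,l$-webs is a {\em quantum web}.
Joining the corresponding open ends of a $k,l$-web $W$ and an $l,k$-web $W'$ gives a diagram
$W\cdot W'$; for $k=l=0$ this is the disjoint union.
We extend this product, and functions on diagrams, linearly.

A function $f:\GG_T\to\F$ is {\em multiplicative} if $f(\emptyset)=1$ and
$f(G\cdot G')=f(G)f(G')$ for all diagrams $G,G'$.
It {\em annihilates} a quantum web $\omega$ if $f(\omega\cdot W)=0$ for all webs $W$ that fit $\omega$.
For $\pi\in S_k$, let $J_\pi$ be the $k,k$-web whose $k$ edges join input $i$ to output $\pi(i)$, and put
\[
\Delta_k:=\sum_{\pi\in S_k}\sgn(\pi)J_\pi .
\]

Following Serre \cite[II.3.1]{SeGC}, a field has {\em dimension $\leq1$} if all its finite
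separable extensions have trivial Brauer group.
Examples are separably closed fields, finite fields, function fields of curves over algebraically
closed fields, and the maximal abelian extension of $\mathbb{Q}$.

\begin{theorem}\label{main}
Let $\F$ have dimension $\leq1$, let $n\in\Z_+$, and let $f:\GG_T\to\F$.
Then $f$ is the trace of a tensor representation over $\F$ of dimension $\leq n$ if and only if
$f$ is multiplicative and annihilates $\Delta_{n+1}$.

Over every other field this equivalence fails for some finite $T$ and some $n$, but it becomes true
if the representation is allowed to be defined over a finite separable extension of $\F$.
\end{theorem}

The simplest failure is over $\mathbb{R}$: the quaternions have a two-dimensional complex
representation with real character, but no two-dimensional real one.
The theorem says that a field admits a failure only if such a division algebra already gives one.

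\subhead{Connection matrices}

The {\em connection matrix} $M_{f,k}$ has rows and columns indexed by the $k,k$-webs, and entries
$f(W\cdot W')$.
In characteristic 0, an exponential bound on $\rank M_{f,k}$ does not make $f$ a trace,
as one sees from $T=\emptyset$ and $f(\bigcirc)=-1$.
In positive characteristic it does.

\begin{theorem}\label{rank}
Let $p>0$, and assume that no finite separable extension of $\F$ has an element of order $p$ in its
Brauer group (as is the case if $\F$ is perfect).
For multiplicative $f:\GG_T\to\F$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $f$ is the trace of a tensor representation over $\F$;
\item[\rm(ii)] there is a real $r\geq0$ with $\rank M_{f,k}\leq r^{2k}$ for all $k\geq1$;
\item[\rm(iii)] $\rank M_{f,k}<k!$ for some $k$;
\item[\rm(iv)] $f$ annihilates a nonzero linear combination of the $J_\pi$ $(\pi\in S_k)$, for some $k$.
\end{enumerate}
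If $\F$ has dimension $\leq1$, then {\rm(ii)} gives a representation of dimension $\leq(p-1)r$.
The assumption on $\F$ is necessary for the equivalence, and the factor $p-1$ is best possible.
\end{theorem}

\subhead{Vertex models}

Consider now undirected graphs, again allowing loops, parallel edges, and $\bigcirc$.
A {\em vertex model} over $\F$ is a sequence of symmetric tensors $h_d\in(\F^n)^{\otimes d}$,
$d\geq0$.
Its {\em partition function} is obtained by placing $h_d$ at each vertex of degree $d$ and
contracting along the edges with the standard bilinear form; $\bigcirc$ contributes a factor $n$.
For a graph parameter $f$, the matrix $C_{f,k}$ is indexed by the graphs with $k$ numbered open
ends, and its entries are the values of $f$ on the graphs obtained by joining corresponding ends.

\begin{theorem}\label{graphs}
Let $\F$ be perfect with $p>0$.
An $\F$-valued graph parameter $f$ is the partition function of a vertex model over $\F$ if and
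only if $f(\emptyset)=1$ and there is an $r\geq1$ with $\rank C_{f,k}\leq r^k$ for all $k\geq0$.
\end{theorem}

Over $\mathbb{C}$ the same condition characterizes the larger class of mixed partition functions,
which come from super vector spaces \cite{RS,Wh}.
Since reduction modulo a prime does not increase rank, every integer-valued mixed partition function
becomes an ordinary one modulo each prime.
An example is $G\mapsto\det(-A_G)$, where $A_G$ is the adjacency matrix, which is not an ordinary
partition function over $\mathbb{C}$ \cite{RS}.

\subhead{Method}

The proof in \cite{Sch} uses the Reynolds operator of $\GL(V)$ and divides by numbers of vertices,
so it does not apply in characteristic $p$, even if $p>n$.
We use instead the theorem of Coulembier, Etingof, and Ostrik \cite{CEO}, along the lines of
Etingof and Penneys \cite{EP}, to represent $f$ in the Verlinde category over $K$.
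Two further steps then give our results.
First, traces lift from the Verlinde category to vector spaces, in exactly the dimension that the
antisymmetrizers detect (Proposition \ref{lift}).
Second, the representation in the Verlinde category descends from $K$ to any field of
dimension $\leq1$, perfect or not (Section \ref{descent}).

\section{Some applications of tensor categories}

All categories below are linear and symmetric monoidal, and a {\em tensor functor} is a functor
respecting this structure.
A {\em representation of $T$ on} a dualizable object $Y$ is a family of morphisms
$R(t):Y^{\otimes\iota(t)}\to Y^{\otimes o(t)}$.
It assigns a morphism $\hat p_R(W):Y^{\otimes k}\to Y^{\otimes l}$ to each $k,l$-web $W$, and in
particular an element $p_R(G)\in\End(\one)$ to each diagram $G$.
Tensor functors commute with this evaluation.

Fix a multiplicative $f:\GG_T\to\F$.
Call $R$ {\em nondegenerate for $f$} if $\hat p_R(\omega)=0$ for every quantum web $\omega$
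annihilated by $f$.
Taking $\omega=G-f(G)\emptyset$ shows that then $p_R=f$.

We recall the category attached to $f$ (cf.\ \cite{IKO,Meir,Wh}).
Take as objects the tensor words in a symbol $X$ and its dual $X^*$.
Take as morphisms the quantum webs, with open ends distributed over source and target, modulo the
tensor ideal of those annihilated by $f$.
Adjoining finite direct sums and images of idempotents gives a rigid category $\CC$.
By construction:
\begin{itemize}
\item $\End(\one)=\F$, and $\dim\End(X^{\otimes k})=\rank M_{f,k}$;
\item the pairing $\Tr(uv)$ between $\Hom(U,U')$ and $\Hom(U',U)$ is nondegenerate, so that tensor
products of nonzero morphisms are nonzero;
\item tensor functors from $\CC$ to an additive idempotent-complete category, sending $X$ to $Y$,
correspond to representations on $Y$ that are nondegenerate for $f$.
\end{itemize}
If $f$ is viewed over an extension field, the spaces of annihilated quantum webs change only by
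extension of scalars.

For an object $U$, let $c_m(U)$ be the dimension of the span of $S_m$ in $\End(U^{\otimes m})$, where
$\pi$ moves the $i$th factor to position $\pi(i)$.
Let $\Pi_m(r)$ be the set of $\pi\in S_m$ having no decreasing subsequence of length $r+1$.
For each such $\pi$ there is a colouring $w:[m]\to[r]$ such that $\pi$ increases on each colour
class, and $\pi$ is determined by $w$ and $w\pi^{-1}$.
Hence $|\Pi_m(r)|\leq r^{2m}$.
By Regev \cite{Reg},
\begin{equation}\label{regev}
\lim_{m\to\infty}|\Pi_m(r)|^{1/m}=r^2 .
\end{equation}
The next proposition uses standard arguments on polynomial identities (cf.\ Latyshev \cite{Lat}).
Related bounds for abelian categories are in \cite[Section 4]{CEO}.

\begin{proposition}\label{count}
Let $U$ be an object of a category in which tensor products of nonzero morphisms are nonzero.
\begin{enumerate}
\item[\rm(a)] If $c_{d+1}(U)<(d+1)!$, then $c_m(U)\leq d^{2m}$ for all $m\geq1$.
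\item[\rm(b)] If $\End(U)$ contains $r$ nonzero orthogonal idempotents, then $c_m(U)\geq|\Pi_m(r)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) On $U^{\otimes(d+1)}$ the identity is a linear combination of the other permutations.
If $\pi\in S_m$ decreases on some $d+1$ positions, apply this relation at those positions.
It expresses the action of $\pi$ in terms of lexicographically smaller permutations.
So $\Pi_m(d)$ spans.

(b) Let $e_1,\ldots,e_r$ be the idempotents, and put
$e_w:=e_{w(1)}\otimes\cdots\otimes e_{w(m)}\neq0$ for $w:[m]\to[r]$.
Suppose that a nontrivial combination $\sum_{\sigma\in\Pi_m(r)}\lambda_\sigma\sigma$ acts as 0.
Let $\pi$ be lexicographically largest with $\lambda_\pi\neq0$, and choose a colouring $w$ for $\pi$ as
above.
We have $e_{w\pi^{-1}}\,\sigma\,e_w=0$ unless $\sigma$ maps each colour class to the same set as $\pi$
does, and any such $\sigma\neq\pi$ is lexicographically larger than $\pi$.
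Hence $\lambda_\pi\pi e_w=0$, a contradiction.
\end{proof}

\begin{proposition}\label{semisimple}
If $f$ annihilates a nonzero combination of the $J_\pi$ $(\pi\in S_{d+1})$, then $\CC$ is a semisimple
abelian category, and $\dim\End(U^{\otimes m})$ is exponentially bounded in $m$ for each object $U$.
\end{proposition}

\begin{proof}
We have $c_m(U^*)=c_m(U)$.
Also $c_m(U\otimes U')\leq c_m(U)c_m(U')$, since $\pi$ acts on
$U^{\otimes m}\otimes U'^{\otimes m}$ as $\pi\otimes\pi$.
So Proposition \ref{count}(a) gives $c_m(U)\leq d^{2ml}$ for each word $U$ of length $l$.
If $\dim\Hom(\one,U)\geq r$, nondegeneracy gives $u_1,\ldots,u_r:\one\to U$ and
$v_1,\ldots,v_r:U\to\one$ with $v_iu_j=\delta_{ij}$.
The $u_iv_i$ are nonzero orthogonal idempotents, so $r\leq d^l$ by Proposition \ref{count}(b) and
\eqref{regev}.
Every object is a summand of a finite sum of words, so the exponential bound follows by duality.

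Next, nilpotent endomorphisms have trace 0; the argument is that of \cite{SchRank}
(see also \cite{EP}).
Suppose that $u\in\End(U)$ is nilpotent with $\Tr(u)\neq0$.
Replacing $u$ by a power, we can assume that $\Tr(u^j)=0$ for all $j\geq2$.
Then $\Tr(u^{\otimes m}\pi)$ is nonzero for $\pi=1$ and zero for all other $\pi\in S_m$.
This gives $c_m(U)=m!$ for all $m$, contradicting the exponential bound.

So the radical of the finite-dimensional algebra $\End(U)$ lies in the kernel of the trace pairing,
and hence is 0.
An additive idempotent-complete category whose endomorphism algebras are finite-dimensional and
semisimple is semisimple abelian.
\end{proof}

For $p>0$, the {\em Verlinde category} $\VV$ is the category of finite-dimensional
$\F[\Z/p]$-modules, modulo the morphisms $u$ with $\Tr(uv)=0$ for all $v$.
It is semisimple.
Its simple objects $L_1=\one,L_2,\ldots,L_{p-1}$ are the images of the Jordan blocks of sizes
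$1,\ldots,p-1$, and $\End(L_k)=\F$.
The object $L_{p-1}$ is invertible, and by \cite[Proposition 2.4]{EOV},
\begin{equation}\label{sym}
\Sym^dL_k=0\quad\text{if $k\geq2$ and $d\geq p-1$}.
\end{equation}
For $p=2$, $\VV$ is the category of finite-dimensional vector spaces, and we let $\VV$ denote this
category also for $p=0$.
We need the following case of \cite[Theorem 1.1]{CEO}.
\begin{quote}
Let $p>0$.
Over $K$, each rigid semisimple abelian category with $\End(\one)=K$, in which the lengths of the
tensor powers of each object are finite and exponentially bounded, has a tensor functor to $\VV$.
It is unique up to isomorphism.
\end{quote}
(The paper \cite{CEO} also treats other ground fields, but we use only this case.)

For $Y=L_{k_1}\oplus\cdots\oplus L_{k_s}$ put $|Y|:=k_1+\cdots+k_s$.
Part (b) below is \cite[Example 4.5]{CEO}.

\begin{proposition}\label{lift}
Let $Y$ be an object of $\VV$.
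\begin{enumerate}
\item[\rm(a)] Each representation of $T$ on $Y$ has the same trace as some tensor representation over
$\F$ of dimension $|Y|$.
\item[\rm(b)] If $\Delta_{n+1}$ acts as $0$ on $Y^{\otimes(n+1)}$, then $|Y|\leq n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We can assume $p>0$.

(a) Let $V$ be the sum of Jordan blocks of sizes $k_1,\ldots,k_s$.
The quotient functor to $\VV$ is full, so the morphism given for type $t$ lifts to a module map
$R(t):V^{\otimes\iota(t)}\to V^{\otimes o(t)}$.
The quotient functor and the forgetful functor to vector spaces are both tensor functors, and both
are the identity on $\End(\one)=\F$.
So each diagram has the same value in all three categories.

(b) Let $e_i$ be the projection of $Y$ on its $i$th summand, and put
$e:=e_1^{\otimes k_1}\otimes\cdots\otimes e_s^{\otimes k_s}$.
Then $\Tr(\pi e)=0$ unless $\pi\in S_{k_1}\times\cdots\times S_{k_s}$, in which case each cycle of
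$\pi$ in the $i$th block contributes a factor $k_i$.
Therefore $\Tr(\Delta_{|Y|}\,e)=k_1!\cdots k_s!\neq0$.
If $|Y|>n$, then $\Delta_{|Y|}$ is a multiple of $\Delta_{n+1}$ in the group algebra of $S_{|Y|}$ and so
acts as 0, a contradiction.
\end{proof}

\section{The variety of nondegenerate representations}\label{descent}

In this section $f$ is multiplicative, and either $f$ annihilates some $\Delta_{n+1}$, or $p>0$ and $f$
satisfies (iv) of Theorem \ref{rank}.
Then over $K$ there is a representation $z$ on an object $Y$ of $\VV$ that is nondegenerate for $f$.
For $p>0$ this follows from Proposition \ref{semisimple} and the theorem just quoted.
For $p=0$ it is the content of \cite[Theorems 1 and 2]{Sch}.

Since $Y\cong\bigoplus_kL_k^{\oplus m_k}$, we can regard $Y$ as defined over $\F$, with automorphism
group $H:=\prod_k\GL_{m_k}$.
For a commutative $\F$-algebra $B$, let $Z(B)$ be the set of families
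\[
R(t)\in B\otimes\Hom_\VV(Y^{\otimes\iota(t)},Y^{\otimes o(t)})\qquad(t\in T)
\]
with $\hat p_R(\omega)=0$ for all $\omega$ annihilated by $f$.
These are polynomial equations, so $Z$ is an affine $\F$-scheme.
The group $H$ acts on it, and $z\in Z(K)$.
Let $\Gamma\subseteq H_K$ be the scheme-theoretic stabilizer of $z$.

\begin{proposition}\label{homogeneous}
The scheme $Z$ is of finite type, the orbit map $H_K\to Z_K$ is faithfully flat, and $\Gamma$ is
linearly reductive.
In particular, $Z_K\cong H_K/\Gamma$, and $Z$ is smooth.
\end{proposition}

\begin{proof}
We can assume $\F=K$.
We allow infinite direct sums of objects of $\VV$, and by an {\em algebra} we mean a commutative
algebra among these.
Write each such sum as $P=P_0\oplus P_1$, where $P_0$ is a sum of copies of $\one$ and $P_1$ contains no
copy of $\one$.
An algebra $P$ is {\em ordinary} if $P_1=0$.
In general, let $I_P$ be the ideal generated by $P_1$, so that $\overline P:=P/I_P$ is the largest
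ordinary quotient of $P$.

Suppose that $P$ is finitely generated, that is, a quotient of $\Sym U=\Sym U_0\otimes\Sym U_1$ with
$U$ of finite length.
By \eqref{sym}, $\Sym U_1$ has finite length.
Hence $I_P$, which is generated by the image of $U_1$, is nilpotent, and $P_0$ is a finitely generated
$K$-algebra.

\medskip\noindent
I. We first show that $Z$ is of finite type and that the orbit map is surjective.
Let $B:=\OO(Z)$ and let $R\in Z(B)$ be the universal point.
The points $z$ and $R$ give tensor functors $\Phi$ and $\Psi$ from $\CC$ to $\VV$ and to $B$-modules,
respectively.
Define
\begin{equation}\label{coend}
P:=\bigoplus_U\Phi(U)\otimes\Psi(U^*),
\end{equation}
where $U$ runs over the isomorphism classes of simple objects of $\CC$.
As $\CC$ is semisimple, for any $B$-algebra $Q$ the $B$-linear maps $P\to Q$ are the natural
transformations $Q\otimes\Phi\to Q\otimes_B\Psi$.
The usual Tannakian construction (cf.\ \cite[\S8]{Del}) makes $P$ a $B$-algebra in such a way that the
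algebra maps are the monoidal transformations, which are invertible by rigidity.
Thus the $B$-algebra maps $P\to Q$ correspond to the automorphisms $g$ of the $Q$-module $Q\otimes Y$ with
$g\cdot z=R$.

Every $U$ is a summand of a word in $X$ and $X^*$.
So $P$ is generated over $B$ by the coefficients of the universal $g$ and of its inverse.
The equation $R=g\cdot z$ expresses the generators of $B$ in these same coefficients.
Hence $P$ is finitely generated over $K$, and so is $P_0$.

Each $\Psi(U^*)$ is a summand of a module $B\otimes U'$ with $U'$ in $\VV$.
So the multiplicity spaces of the $L_k$ in $P$ are projective $B$-modules.
The term $U=\one$ in \eqref{coend} is $B$ itself, so $P_0$ is faithfully flat over $B$.
It follows that $B$ is Noetherian, and then that $B$ is finitely generated \cite[Tag 02KK]{Stacks}.

For ordinary $Q$, the $K$-algebra maps $P\to Q$ are the pairs $(R',g)\in Z(Q)\times H(Q)$ with
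$R'=g\cdot z$.
So $\overline P=\OO(H)$, and $B\to\overline P$ is the orbit map.
It is surjective on spectra, because $P_0\to\overline P$ is onto with nilpotent kernel.

\medskip\noindent
II. We next show that $\Gamma$ is linearly reductive.
Let $\mm\subseteq B$ be the maximal ideal of $z$, and put
\[
A:=P/\mm P=\bigoplus_U\Phi(U)\otimes\Phi(U)^*.
\]
This is the Hopf algebra representing the monoidal automorphisms of $\Phi$, and each term of the sum
is a subcoalgebra.
The ideal $I:=I_A$ is a nilpotent Hopf ideal, and $\overline A=\OO(\Gamma)$.
Let $\Gamma$ act on $A$ by left translation, and put $\gr A:=\bigoplus_jI^j/I^{j+1}$.
The following claim is a form of the decomposition theorem of Venkatesh \cite{Ven} and Masuoka
\cite{Mas}; we include a proof.

\medskip\noindent
{\em Claim. There is an object $N$ of $\VV$ with $N_0=0$ such that
$\gr A\cong\overline A\otimes\Sym N$ as graded $\overline A$-algebras and as $\Gamma$-modules, where
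$\Gamma$ acts on the first factor only.}

\medskip\noindent
{\em Proof.}
The graded Hopf algebra $\gr A$ has $\overline A$ both as a Hopf subalgebra and as a quotient.
So the group functor it represents is a semidirect product with $\Gamma$.
This gives $\gr A\cong\overline A\otimes A'$, compatibly with the stated structures, where $A'$ is a
graded Hopf algebra with $\one$ in degree 0, generated by its part $N$ of degree 1.
The object $N$ has finite length since $I$ is finitely generated, and $N_0=0$ since $I/I^2$ is a
quotient of $\overline A\otimes A_1$.

By degree, $N$ is primitive, so $\Sym N\to A'$ is a surjection of graded Hopf algebras.
Suppose that its kernel is nonzero, with lowest degree $d\geq2$.
That part of the kernel is killed by the component $\delta:\Sym^dN\to N\otimes\Sym^{d-1}N$ of the
comultiplication.
Write $N$ as a sum of simple objects $N^{(i)}$.
Applying $\delta$, projecting $N$ on $N^{(i)}$, and multiplying gives an operator that acts on the
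summand $\bigotimes_j\Sym^{d_j}N^{(j)}$ as the scalar $d_i$.
By \eqref{sym}, each nonzero summand has $0<d_i<p$ for some $i$.
So these operators have no common kernel.
Hence $\delta$ is injective, a contradiction.
\hfill$\Box$

\medskip
By the claim, the $\Gamma$-module $A_0$ has a finite filtration whose quotients are sums of copies of
$\OO(\Gamma)$.
So $A_0$ is injective.
The term $U=\one$ of $A$ is a trivial direct summand of $A_0$.
Hence the trivial $\Gamma$-module is injective, which means that $\Gamma$ is linearly reductive.

\medskip\noindent
III. Finally we show flatness.
Choose a morphism $N\to I$ lifting $N\subseteq I/I^2$, and a linear section $\overline A\to A_0$.
By the claim, multiplication gives an isomorphism of objects $\overline A\otimes\Sym N\to A$.
Fix $j\geq1$, put $B':=B/\mm^j$ and $P':=P/\mm^jP$, and lift both chosen maps to $P'$.
This gives a map
\[
B'\otimes\overline A\otimes\Sym N\to P'
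\]
that is linear over $B'\otimes\Sym N$ and is an isomorphism modulo $\mm$.
Both sides are free over $B'$ and $\mm$ is nilpotent in $B'$, so it is an isomorphism.
Therefore $P'/NP'\cong B'\otimes\overline A$ as $B'$-modules.
This quotient is ordinary and $N_0=0$, so it equals $\overline{P'}=\overline P/\mm^j\overline P$.

Thus $\overline P/\mm^j\overline P$ is free over $B/\mm^j$ for every $j$.
By the local criterion for flatness \cite[Theorem 22.3]{Mat}, the orbit map is flat at the identity
of $H$.
By equivariance it is flat everywhere.
\end{proof}

\begin{proposition}\label{point}
If $\F$ has dimension $\leq1$, then $Z(\F)\neq\emptyset$.
\end{proposition}

\begin{proof}
By Springer's theorem \cite[III.2.4]{SeGC}, over a perfect field of dimension $\leq1$ each
homogeneous space of a connected linear algebraic group has a rational point.
This settles the case where $\F$ is perfect, so let $p>0$.

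By Proposition \ref{homogeneous}, the quotient stack $[Z/H]$ is an fppf gerbe over $\F$ with geometric
automorphism group $\Gamma$.
It suffices to find an object of this gerbe over $\F$.
Indeed, such an object is an $H$-torsor with an equivariant map to $Z$, and the torsor is trivial by
Hilbert's Theorem 90.

As $\Gamma$ is linearly reductive, its identity component $\Gamma^0$ is diagonalizable, by Nagata's
theorem \cite[IV, \S3, 3.6]{DG}.
Dividing all automorphism groups by their identity components \cite[Theorem A.1]{AOV} gives a
morphism from $[Z/H]$ to a gerbe $\mathcal{Z}'$ with finite \'etale automorphism groups.
The gerbe $\mathcal{Z}'$ is described by an extension of the absolute Galois group of $\F$ by
$\Gamma/\Gamma^0$, and each splitting gives an object over $\F$.
This Galois group has cohomological dimension $\leq1$, so the extension splits
\cite[I.5.9 and II.3.1]{SeGC}.

The fibre of $[Z/H]$ over the resulting object is a gerbe banded by an $\F$-form $D$ of $\Gamma^0$.
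It has an object over $\F$ if its class in $H^2_{\rm fppf}(\F,D)$ vanishes.
Since $D$ is of multiplicative type, it embeds in a torus $D_1$, and the quotient $D_2$ is a torus.
This gives an exact sequence
\[
H^1(\F,D_2)\to H^2_{\rm fppf}(\F,D)\to H^2(\F,D_1).
\]
Over a field of dimension $\leq1$, tori have no cohomology in positive degrees
\cite[X, \S7]{SeLF}.
So $H^2_{\rm fppf}(\F,D)=0$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{rank}, and \ref{graphs}}

I. We first prove the positive statements in Theorem \ref{main}.
A trace of dimension $\leq n$ is multiplicative, and it annihilates $\Delta_{n+1}$ because
$\Delta_{n+1}$ acts as 0 on $V^{\otimes(n+1)}$ if $\dim V\leq n$.

Conversely, let $f$ be multiplicative and annihilate $\Delta_{n+1}$, and take $Y$ and $Z$ as in
Section \ref{descent}.
Since $z$ is nondegenerate for $f$, Proposition \ref{lift}(b) gives $|Y|\leq n$.
As $Z$ is smooth and nonempty, it has a point over a finite separable extension $E$ of $\F$.
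If $\F$ has dimension $\leq1$, we can take $E=\F$ by Proposition \ref{point}.
Proposition \ref{lift}(a) turns this point into a tensor representation over $E$ of dimension $|Y|$
with trace $f$.

\medskip\noindent
II. We next show that the assumptions on $\F$ in Theorems \ref{main} and \ref{rank} are necessary.
Let $D$ be a central division algebra of degree $d\geq2$ over a finite separable extension $E$ of $\F$.
Let $T$ be an $\F$-basis of $D$, with $\iota=o=1$, so that diagrams are disjoint unions of directed
cycles.
The algebra $D\otimes_\F K$ is a product of $[E:\F]$ matrix algebras.
Let $M$ be the sum of its simple modules, one of each kind, so that $\dim M=n:=[E:\F]d$.
Let $f$ be the trace of the resulting representation of $T$ on $M$.
The character of $M$ on $D$ is the reduced trace followed by $\Tr_{E/\F}$, so $f$ is $\F$-valued.
It is multiplicative, annihilates $\Delta_{n+1}$, and satisfies (ii)--(iv) of Theorem \ref{rank}.

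Suppose that $f$ is the trace of a representation on an $\F$-linear space $V$.
Then $V\otimes K$ and $M$ have the same character as modules over the free algebra
$K\langle T\rangle$.
Characters of nonisomorphic finite-dimensional simple modules are linearly independent over $K$.
So the multiplicity in $V\otimes K$ of a given simple summand of $M$ equals 1 in $\F$.

A composition factor $V'$ of the $\F\langle T\rangle$-module $V$ contributes to this multiplicity only
if its annihilator lies in the kernel of $\F\langle T\rangle\to D$.
That annihilator is a maximal ideal, so then $V'\cong D$, and the contribution is $d$.
Hence, if $D$ occurs $c$ times in $V$, we have
\begin{equation}\label{mult}
cd=1\quad\text{in }\F.
\end{equation}
In particular $c\geq1$, so $\dim V\geq[E:\F]d^2>n$.
This completes the proof of Theorem \ref{main}.
If $p>0$ and the Brauer group of $E$ has an element of order $p$, we can choose $D$ with $p\mid d$.
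Then \eqref{mult} is impossible, so $f$ is not a trace over $\F$ in any dimension.

\medskip\noindent
III. We now prove the rest of Theorem \ref{rank}.
If $f$ is a trace on $V$, then $M_{f,k}$ factors through $\End(V^{\otimes k})$, so (i) implies (ii).
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate.

Assume (iv), and take $Y$ and $Z$ as in Section \ref{descent}.
Let $\F'$ be the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group of $\F$.
The Brauer group of a finite separable extension of $\F'$ is a $p$-primary torsion group.
It is also a direct limit of Brauer groups of finite separable extensions of $\F$, so it has no element
of order $p$.
Hence $\F'$ has dimension $\leq1$.
By Proposition \ref{point}, $Z$ has a point over $\F'$, and therefore over a finite separable extension
$E$ of $\F$ of degree $e$ prime to $p$.
Proposition \ref{lift}(a) gives a tensor representation $R$ over $E$ with $p_R=f$.

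The {\em direct sum} of representations $R'$ on $V'$ and $R''$ on $V''$ is the representation
$t\mapsto R'(t)+R''(t)$ on $V'\oplus V''$.
On nonempty connected diagrams its trace is $p_{R'}+p_{R''}$.
The direct sum of the $e$ conjugates of $R$ is defined over $\F$ by Galois descent, and its trace on
such diagrams is $ef$.
Choose $c\geq1$ with $ce\equiv1\pmod p$.
The direct sum of $c$ copies of this representation has trace $f$, which proves (i).

Suppose that $\F$ has dimension $\leq1$ and that (ii) holds.
Then we can take $E=\F$, so $f$ has a representation of dimension $|Y|$.
If $Y$ is a sum of $s$ simple objects, then by Proposition \ref{count}(b),
\[
|\Pi_m(s)|\leq c_m(Y)\leq c_m(X)\leq\rank M_{f,m}\leq r^{2m}.
\]
By \eqref{regev}, $s\leq r$, and so $|Y|\leq(p-1)r$.

To see that this bound is attained, let $r$ be a positive integer, and let $T:=[r]$ with $\iota=o=1$.
Let $f$ be the trace of the $r$ coordinate projections on $Y:=L_{p-1}^{\oplus r}$.
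As $L_{p-1}$ is invertible, $\rank M_{f,k}\leq\dim\End(Y^{\otimes k})=r^{2k}$.
On directed cycles, $f$ is minus the sum of $r$ distinct one-dimensional characters of
$K\langle T\rangle$.
As in II, each of them has multiplicity $\equiv-1\pmod p$ in any representation with trace $f$.
So such a representation has dimension at least $(p-1)r$.

\medskip\noindent
IV. It remains to prove Theorem \ref{graphs}.
Necessity holds because $C_{f,k}$ factors through $(\F^n)^{\otimes k}$.
Conversely, $f(\emptyset)=1$ and $\rank C_{f,0}\leq1$ imply that $f$ is multiplicative.

Let $T$ consist of types $v_d$ $(d\geq0)$, $b$, and $b'$, with $(\iota,o)$ equal to $(0,d)$, $(2,0)$, and
$(0,2)$, respectively.
A $T$-diagram gives a graph by forgetting directions and orders and suppressing the vertices of types
$b$ and $b'$.
Every graph arises in this way.
Let $\tilde f$ be the function on $\GG_T$ induced by $f$.
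Then $\rank M_{\tilde f,k}\leq\rank C_{f,2k}\leq r^{2k}$.
As in III, there is a representation $x$ on an object $Y=L_{k_1}\oplus\cdots\oplus L_{k_s}$, defined over
an extension $E$ of degree prime to $p$, that is nondegenerate for $\tilde f$.
By nondegeneracy, $x(v_d)$ and $x(b)$ are symmetric, and $x(b)$ and $x(b')$ are inverse to each other as
morphisms between $Y$ and $Y^*$.

We show that the lift $R$ of $x$ in Proposition \ref{lift}(a) can be chosen so that
\begin{equation}\label{good}
\text{all $R(v_d)$ are symmetric, and $R(b)$ is symmetric and nondegenerate.}
\end{equation}
For $p=2$ we have $R=x$, so let $p$ be odd.
Averaging makes $R(b)$ symmetric.
The composite of $R(b)$ and $R(b')$ is an endomorphism of the module $V$ that induces the identity
of $Y$.
The summand of $V$ on which it is nilpotent (in Fitting's decomposition) therefore vanishes in $\VV$.
As $V$ has no Jordan block of size $p$, this summand is 0.
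So $R(b)$ is nondegenerate.

By symmetry, $x(v_d)$ is determined by its components in the objects
$L_{k_1}^{\otimes d_1}\otimes\cdots\otimes L_{k_s}^{\otimes d_s}$ with $d_1+\cdots+d_s=d$.
Such a component is invariant under $S_{d_1}\times\cdots\times S_{d_s}$.
If $k_i\geq2$ and $d_i\geq p-1$ for some $i$, then it is fixed by the averaging idempotent of a subgroup
$S_{p-1}$ of $S_{d_i}$, and so it is 0 by \eqref{sym}.
In that case lift it to 0.
Otherwise, take any lift and average it over the groups $S_{d_i}$ with $k_i\geq2$, whose orders are prime
to $p$.
The groups $S_{d_i}$ with $k_i=1$ act trivially.
Summing the translates of these invariant lifts over the cosets in $S_d$ gives a symmetric lift of
$x(v_d)$.

The direct sums used in III preserve \eqref{good}, so we can assume that $R$ is defined over $\F$.
Each element of $\F$ is a sum of three squares.
For odd $p$ this holds because that form is isotropic over the prime field, and for $p=2$ because $\F$ is
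perfect.
The orthogonal sum of the form $R(b)$ and the one-dimensional standard form is symmetric and not
alternating, so it has an orthogonal basis.
Hence $(V,R(b))$ embeds isometrically in $\F^n$, with the standard form, for all large $n$.

Choose such an $n$ with $n\equiv\dim V\pmod p$, and let $h_d$ be the image of $R(v_d)$ in
$(\F^n)^{\otimes d}$.
The embedding does not change contractions, and $f(\bigcirc)=\dim V=n$ in $\F$.
So $f$ is the partition function of the vertex model $(h_d)$.
\qed

\section{Final remarks}

Let $\F$ have dimension $\leq1$ and characteristic $p>0$, and let $f$ be a trace.
The dimensions of the representations with trace $f$ are precisely the numbers $|Y|+jp$ with $j\geq0$.
Indeed, $|Y|$ is the least one by part I of the proof, all of them are equal to $f(\bigcirc)$ in $\F$,
and one can always add the zero representation of dimension $p$.

The second theorem of \cite{Sch} provides a canonical nondegenerate tensor representation for each
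trace.
Unlike Theorem \ref{main}, this depends on the characteristic.
Let $\F$ be algebraically closed.
If $p=2$, then $\VV$ is the category of vector spaces.
So by Proposition \ref{semisimple} and \cite{CEO}, each trace $f$ has a tensor representation that is
nondegenerate for $f$, and it is unique up to isomorphism.
If $p$ is odd, existence fails already for $T=\emptyset$ and $f(\bigcirc)=2$.
The quantum web $\omega:=\sum_{\pi\in S_{p-1}}J_\pi$ satisfies
$f(\omega\cdot J_\pi)=2\cdot3\cdots p=0$ for each $\pi$, so $f$ annihilates it.
But $\omega$ acts nontrivially on $V^{\otimes(p-1)}$ for every $V\neq0$.

Our proofs are not constructive.
In particular, they give no bound on the degree of the separable extension in the last statement of
Theorem \ref{main}.

\end{document}
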